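\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{openproblems}[theorem]{Open Problems}

\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\ }

\title{On the genericity of loxodromic actions without a shadowing hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wiest proved that a positive proportion of the elements of a group with a suitable regular normal form act loxodromically on a $\delta$-hyperbolic space, provided that normal forms project to unparametrized quasi-geodesics. He asked whether the proportion tends to~$1$. We remove the quasi-geodesic hypothesis and determine exactly when translation lengths generically tend to infinity. If the loops of the automaton include a loxodromic one and preserve no pair of boundary points, then they do, and the exceptional proportion is either exponentially small or of exact order $l^{-1/2}$. If a pair is preserved, there is one explicit obstruction. It gives a negative answer to Wiest's question, even under all of his hypotheses. For acylindrical actions and for $\mathrm{Out}(F_n)$ we treat arbitrary regular normal forms.
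\end{abstract}

\maketitle

\section{Introduction}

When a group acts on a $\delta$-hyperbolic space, one expects a typical element to act loxodromically. For non-elementary random walks this is a theorem, with exponential error bounds \cite{MT,BMSS,Gouezel}. Wiest \cite{Wiest}, generalizing Caruso's work on braids, studied a different model. Each element has a normal form, the normal forms are recognized by a finite state automaton, and one picks uniformly among those of length at most~$l$. He proved that the proportion of rigid loxodromic elements stays bounded away from zero under three assumptions:
\begin{itemize}
\item the automaton is dominated by its accessible part, and has a rigid word;
\item some loop in the accessible part is loxodromic;
\item normal forms cast quasi-geodesic shadows (the \emph{geodesic words hypothesis}).
\end{itemize}
He asked whether the proportion of loxodromic elements tends to~$1$, whether translation lengths grow linearly, and what happens in mapping class groups and in $\mathrm{Out}(F_n)$.

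We keep only the first assumption. Here is an informal version of our result; the precise one is Theorem~\ref{T:main}.
\smallskip

{\bf Theorem} \ {\sl Suppose that the normal form satisfies Wiest's automaticity condition. Then the proportion of elements of bounded translation length is governed by the loops in the accessible part of the automaton. If no loop is loxodromic, it is bounded away from zero. Otherwise:
\begin{itemize}
\item if the loops have no finite orbit on the boundary, it is exponentially small;
\item if they fix exactly one boundary point, it is exponentially small or of exact order $l^{-1/2}$, according as a certain drift is non-zero or zero;
\item if they preserve a pair of boundary points, it tends to zero if and only if no loop exchanges the two points and no normal form is a ``fold''.
\end{itemize}
In these three cases Wiest's conclusion holds without the geodesic words hypothesis.}
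\smallskip

We also treat automata that satisfy no hypothesis at all (Theorem~\ref{T:any}).

The closest earlier result is due to Gekhtman, Taylor and Tiozzo \cite{GTT1,GTT2}. They prove that linear translation length is generic, without the geodesic words hypothesis, if the language has purely exponential growth and all its maximal components are non-elementary. This contains the first of our three cases, without the rate. Cantrell and Sert \cite{CS} prove exponential estimates for the displacement of non-elementary Markovian products. For balls of a word metric, positive density is due to Cumplido and Wiest \cite{CW}. In the presence of WPD elements, genericity in such balls is due to Choi \cite{Choi}, and exponential genericity to Ding and Yang \cite{DY}. The length of a regular normal form need not be a word metric, and our actions need not have WPD elements.

So it is no surprise that the first case holds with an exponential rate. The main new points are the other two cases, which complete the classification, and the exact rates for languages whose growth is not purely exponential.

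We borrow several ideas. Freezing everything except some letters taken from a Schottky set is Gou\"ezel's method \cite{Gouezel}, used for translation lengths in \cite{BCK}. We replace pivotal times by a count of bracketings, which applies directly to cyclic words. The use of Sperner's theorem for anti-concentration goes back to Erd\H os \cite{Erdos}. Limit theorems for quasimorphisms, including martingale approximation and local upper bounds for random walks, are in \cite{CF,BH,Malyutin}.

Section~\ref{S:ex} contains examples and applications. Firstly, we give a normal form on $D_\infty\times F_2$ which satisfies all of Wiest's hypotheses, and for which the proportion of loxodromic elements tends to $\frac12$. Secondly, we show that the rate $l^{-1/2}$ occurs, and that in the third case convergence can be arbitrarily slow. Finally, we treat all regular normal forms in mapping class groups, in $\mathrm{Out}(F_n)$, and in groups acting acylindrically.

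\section{Statement of the main result}

Throughout, $X$ is a geodesic $\delta$-hyperbolic space, not necessarily proper, with a base point~$P$. For an isometry $g$ we put $|g|=d(P,gP)$ and $\tau(g)=\lim |g^n|/n$. Thus $g$ is loxodromic if and only if $\tau(g)>0$. In that case $g^+,g^-\in\partial X$ are its attracting and repelling points.

We fix a finite alphabet whose letters act on $X$ as bijective isometries, and a language $\mathcal L$ recognized by a deterministic finite state automaton. We delete the states that lie on no accepting path. A path $x$ in the automaton has a length $\ell(x)$, and acts on $X$ through the word it spells. When $\mathcal L$ is the language of normal forms of a monoid or group~$G$, we identify elements with their normal forms. Let $B(l)$ be the set of words of $\mathcal L$ of length at most~$l$, and put
$$\pi_l(T)=\frac{\#\{w\in B(l)\ :\ \tau(w)\leqslant T\}}{\#B(l)} .$$
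So $\pi_l(0)$ is the proportion of non-loxodromic elements. Unless we say otherwise, the constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on the automaton, the action and~$P$. The same goes for $\eps>0$, which may decrease from line to line.

A \emph{component} is a strongly connected component $C$ of the automaton that contains an edge. Let $\lambda_C$ be its Perron--Frobenius eigenvalue, and let $\lambda=\max\lambda_C$. We call $C$ \emph{maximal} if $\lambda_C=\lambda$. We always assume that $\mathcal L$ grows exponentially, that is, $\lambda>1$.

\begin{definition}\label{D:types}
Let $v$ be a state of a component $C$, and let $\Gamma$ be the group generated by the isometries given by the loops at~$v$. We call $C$ \emph{bounded} if $|u|$ is bounded as $u$ ranges over these loops. If instead some loop $t$ at $v$ is loxodromic, then every finite $\Gamma$-orbit in $\partial X$ lies in $\{t^+,t^-\}$, and there are three possibilities:
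\begin{itemize}
\item $C$ is of \emph{general type} if $\Gamma$ has no finite orbit in $\partial X$;
\item $C$ is \emph{focal} if $\Gamma$ fixes exactly one point of $\partial X$;
\item $C$ is \emph{lineal} if $\Gamma$ preserves $\{t^+,t^-\}$. It is then \emph{oriented} if $\Gamma$ fixes both points, and \emph{reversing} otherwise.
\end{itemize}
\end{definition}

We check in Section~\ref{S:proofs} that this does not depend on~$v$. Next we recall the hypotheses of \cite{Wiest}. A word is \emph{rigid} if all its positive powers are accepted. The \emph{accessible sub-automaton} $\A$ consists of the states that can be reached from every state.

\begin{definition}[Wiest]
The \emph{automatic normal form hypothesis} asks for the following.
\begin{itemize}
\item $\A$ is non-empty, and some power of its transition matrix is positive.
\item The growth rate of paths in $\A$ exceeds that of paths outside~$\A$.
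\item There is a word $w_{\rm rigid}$ such that $w_{\rm rigid}$ and $w_{\rm rigid}^2$ both lead from the start state to the same accept state $E\in\A$.
\end{itemize}
There are \emph{interesting loxodromic actions} if some loop in $\A$ is loxodromic. The \emph{geodesic words hypothesis} asks for a constant $R$ such that, for every subword $w$ of a normal form and every prefix $w'$ of~$w$, the point $w'P$ is $R$-close to every geodesic from $P$ to~$wP$.
\end{definition}

Under the automatic normal form hypothesis, $\A$ is the only maximal component, and we let $\Gamma$ be the group generated by the loops at~$E$.

If an isometry $g$ fixes $\xi\in\partial X$, put $\beta(g)=\tau(g)$ if $\xi=g^-$, put $\beta(g)=-\tau(g)$ if $\xi=g^+$, and put $\beta(g)=0$ if $g$ is not loxodromic. This is the Busemann quasimorphism of~$\xi$.

\begin{definition}
Suppose that $\A$ is focal or oriented lineal, and that $\Gamma$ fixes~$\xi$. The \emph{drift} $\alpha$ is the limit of the average of $\beta(u)/l$ over the loops $u$ of length $l$ at~$E$. It exists by Lemma~\ref{L:local}.

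In the oriented lineal case we name the fixed points $\xi_-$ and $\xi_+$ so that $\alpha\geqslant0$ for $\xi=\xi_-$. For a state $f\in\A$ put $\xi_\pm(f)=c^{-1}\xi_\pm$, where $c$ is any path from $E$ to~$f$. These are the two points fixed by the loops at~$f$. A \emph{fold} is an accepted word $w$, ending at a state $f\in\A$, such that
$$w\,\xi_+(f)=\xi_-(f),\qquad\text{or}\qquad \alpha=0\ \text{ and }\ w\,\xi_-(f)=\xi_+(f).$$
\end{definition}

\begin{theorem}\label{T:main}
Suppose that the automatic normal form hypothesis holds.
\begin{enumerate}
\item If $\A$ is of general type, or focal with $\alpha\neq0$, then $\pi_l(\eps l)\lesssim e^{-\eps l}$ for some $\eps>0$.
\item If $\A$ is focal with $\alpha=0$, then there is $T_0$ such that $\pi_l(T)\asymp T/\sqrt l$ for $l$ large and $T_0\leqslant T\leqslant\sqrt l$. In particular $\pi_l(0)\lesssim l^{-1/2}$.
\item If $\A$ is oriented lineal and there is no fold, then $\pi_l(T)\to0$ for every~$T$. If moreover $\alpha\neq0$, then $\pi_l(\eps l)\to0$ for some $\eps>0$.
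\item In all other cases $\liminf\pi_l(T)>0$ for some~$T$. One can take $T=0$ if $\A$ has no loxodromic loop or is reversing.
\end{enumerate}
Moreover, whenever there are interesting loxodromic actions, the proportion of elements of $B(l)$ that are rigid and loxodromic has positive lower limit.
\end{theorem}

The last sentence is the main theorem of \cite{Wiest} without the geodesic words hypothesis. If that hypothesis is put back, we obtain the following answer to Wiest's third and fourth problems.

\begin{corollary}\label{C:wiest}
Assume all three of Wiest's hypotheses. If $\A$ is not lineal, then $\pi_l(\eps l)\lesssim e^{-\eps l}$ for some $\eps>0$. If $\A$ is lineal, then it is oriented and $\alpha\neq0$. In that case $\pi_l(\eps l)\to0$ for some $\eps>0$ if there is no fold, while a fold forces a positive proportion of the elements to have bounded translation length.
\end{corollary}

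Wiest also shows that the axes of rigid elements pass close to~$P$. Without the geodesic words hypothesis we have the following substitute. Recall that the Gromov product $(w^+,w^-)_P$ is, up to a bounded error, the distance from $P$ to the axis of~$w$.

\begin{proposition}\label{P:axis}
Suppose that the automatic normal form hypothesis holds and that $\A$ is of general type. Then for $0\leqslant r\leqslant l$, all but a proportion $O(e^{-\eps r})$ of the elements $w\in B(l)$ are loxodromic and satisfy $(w^+,w^-)_P\leqslant r$.
\end{proposition}

Finally we drop the automatic normal form hypothesis. Let $m$ be the largest number of maximal components met by a single path. Define $m_0$ in the same way, counting only the maximal components that are not of general type. Define $m_b$ by counting only the bounded ones. Then $m_b\leqslant m_0\leqslant m$, and the growth is purely exponential exactly when $m=1$.

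\begin{theorem}\label{T:any}
Let $\mathcal L$ be any regular language of exponential growth.
\begin{enumerate}
\item If $m_0=0$, then $\pi_l(\eps l)\lesssim e^{-\eps l}$ for some $\eps>0$.
\item If $m_0\geqslant1$, then $\pi_l(T)=O_T(l^{\,m_0-m})$ for every~$T$.
\item If $m_b\geqslant 1$, then $\pi_l(T)\gtrsim l^{\,m_b-m}$ for all large $T$ and~$l$.
\end{enumerate}
\end{theorem}

For acylindrical actions of groups and injective normal forms we shall see that $m_0=m_b$, so that the two bounds match.

\begin{openproblems}
We leave three questions open.
\begin{enumerate}
\item We do not determine the best exponent in Theorem~\ref{T:main}(1).
\item A fold produces many elements of bounded translation length. We do not decide in general whether their translation length is zero.
\item When $m_0>m_b$, the bounds of Theorem~\ref{T:any} do not match.
\end{enumerate}
\end{openproblems}

\section{Proofs}\label{S:proofs}

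We write $(x|y)=(x,y)_P$ for the Gromov product, extended to $\partial X$ as usual. We take $\delta$ such that $(x,z)_o\geqslant\min\{(x,y)_o,(y,z)_o\}-\delta$ for all points of~$X$. We use three standard facts; see \cite{CDP}, \cite[Section~3]{Gouezel}, \cite[Chapter~3]{BS} and \cite[Section~3]{CCMT}.

\smallskip
\noindent(H1) Suppose that $(y_{i-1},y_{i+1})_{y_i}\leqslant K$ and $d(y_i,y_{i+1})>2K+3\delta$ for all~$i$. Then $(y_i,y_k)_{y_j}\leqslant K+2\delta$ for $i<j<k$, and $d(y_0,y_n)\geqslant\sum_{i=0}^{n-1}\big(d(y_i,y_{i+1})-2K-2\delta\big)$.

\smallskip
\noindent(H2) Every isometry satisfies $\tau(g)=\max\{0,\,|g|-2(gP|g^{-1}P)\}+O(1)$.

\smallskip
\noindent(H3) Fix $\xi\in\partial X$, and for $x,y\neq\xi$ put $\langle x,y\rangle=(x|y)-(x|\xi)-(y|\xi)$. The function $\beta$ is a homogeneous quasimorphism on the stabilizer of~$\xi$, and for $g$ in this stabilizer
\begin{equation}\label{E:ultra}
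\langle x,z\rangle\geqslant\min\{\langle x,y\rangle,\langle y,z\rangle\}-O(1),\qquad
\langle gx,gy\rangle=\langle x,y\rangle+\beta(g)+O(1).
\end{equation}
Taking $x=y=P$ in the second formula gives
\begin{equation}\label{E:updown}
(g^{\pm1}P|\xi)=\tfrac12\big(|g|\mp\beta(g)\big)+O(1).
\end{equation}

Let us check that Definition~\ref{D:types} does not depend on the state. This is clear for boundedness. Let $c$ be a path from $v$ to $v'$ and $d$ a path back. Conjugation by $c$ identifies the two loop groups, because $cu'c^{-1}=(cu'd)(cd)^{-1}$. Suppose that $t$ is a loxodromic loop at~$v$, and put $u=cd$. The points $ut^+$ and $u^2t^+$ cannot both equal $t^-$. So by (H2) one of $t^Mu$ and $t^Mu^2$ is loxodromic for large~$M$. These are conjugate to the loops $dt^Mc$ and $dt^Muc$ at~$v'$.

\step{First step: marked blocks}
Let $C$ be a component, with positive right eigenvector $\rho$. The \emph{Parry chain} follows each edge from $v$ to $v'$ with probability $\rho(v')/(\lambda_C\rho(v))$. Every path of length $l$ from a given state has probability $\asymp\lambda_C^{-l}$. So counting paths is equivalent, up to constants, to estimating probabilities.

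Let $\Sigma$ be a non-empty set of loops at a state $v\in C$, all of the same length $q\geqslant1$. For each state $e\in C$ let $q_e$ be the distance from $e$ to~$v$. Given a path in $C$ starting at~$e$, skip its first $q_e$ edges and cut the rest into blocks of length~$q$. A block is \emph{marked} if it belongs to~$\Sigma$. Replacing a marked block by another element of $\Sigma$ changes neither the endpoints of the path nor the positions of the marked blocks. So the paths of length $l$ are partitioned into \emph{classes} of the form
$$\{\,b_0s_1b_1\cdots s_nb_n\ :\ (s_1,\dots,s_n)\in\Sigma^n\,\},$$
where the $b_i$ are fixed and $n$ is the number of marked blocks.

\begin{lemma}\label{L:blocks}
There is $\eps>0$, depending on~$\Sigma$, such that all but $O(e^{-\eps l}\lambda_C^l)$ paths of length $l$ in $C$ have at least $\eps l$ marked blocks.
\end{lemma}

\begin{proof}
The period of $C$ divides~$q$, so every block starts in the cyclic class of~$v$. There is $k$ such that every state of this cyclic class is joined to $v$ by a path of length exactly~$kq$. Hence, conditionally on the past, each successive group of $k+1$ blocks ends with a marked block with probability bounded below. The lemma follows from the Chernoff bound.
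\end{proof}

\step{Second step: components of general type}
Call a set $\Sigma$ of $200$ isometries a \emph{Schottky set} if there is $K$ such that, for all distinct $s,s'\in\Sigma$,
$$(sP|s'P)\leqslant K-\delta,\qquad (s^{-1}P|s'^{-1}P)\leqslant K-\delta,\qquad |s|\geqslant4K+5\delta+1 .$$
For any $y\in X$, at most one $s\in\Sigma$ then has $(y|sP)>K$, and at most one has $(y|s^{-1}P)>K$.

\begin{lemma}\label{L:schottky}
In a component of general type there are $200$ loops, at the same state and of the same length, that form a Schottky set.
\end{lemma}

\begin{proof}
Let $t$ be a loxodromic loop at~$v$. The set of points $ut^+$, with $u$ a loop at~$v$, is infinite. Otherwise every loop would permute it, and $\Gamma$ would have a finite orbit. Likewise the set of points $u^{-1}t^-$ is infinite. So we can choose $200\,\ell(t)$ pairs of loops $(u_i,u'_i)$ such that the points $u_it^+$ are distinct and the points $u_i'^{-1}t^-$ are distinct. Keep $200$ pairs for which $\ell(u_i)+\ell(u'_i)$ has the same residue modulo $\ell(t)$.

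There are arbitrarily large $M_i$ for which the loops $s_i=u_it^{M_i}u'_i$ have equal length. As the $M_i$ grow, $s_iP\to u_it^+$ and $s_i^{-1}P\to u_i'^{-1}t^-$. So the Gromov products in the definition stay bounded, while $|s_i|\to\infty$.
\end{proof}

\begin{lemma}\label{L:cancel}
Let $\Sigma$ be a Schottky set, let $n\geqslant2$, and let $a_1,\dots,a_n$ be arbitrary isometries. Choose $s_1,\dots,s_n\in\Sigma$ independently and uniformly. Put $g=s_1a_1\cdots s_na_n$ and $\theta=0.95$.
\begin{enumerate}
\item[(a)] With probability at least $1-\theta^n$ we have $\tau(g)>n/2$.
\item[(b)] Let $k\leqslant n$. With probability $1-O(\theta^k)$, the isometry $g$ is loxodromic and $(g^+,g^-)_y=O(1)$ for some $y=s_1a_1\cdots s_iP$ with $i\leqslant k$.
\end{enumerate}
The constants depend only on $K$ and~$\delta$.
\end{lemma}

\begin{proof}
Arrange the indices on a circle. For $i\neq j$ let $z_{ij}=a_is_{i+1}\cdots s_{j-1}a_{j-1}$ be the part of the cyclic word that runs from $s_i$ to $s_j$, both excluded. Call $(i,j)$ \emph{bad} if
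$$(z_{ij}^{-1}P|s_jP)>K\qquad\text{or}\qquad(s_i^{-1}P|z_{ij}s_jP)>K .$$
Conditionally on all the letters other than $s_i$ and $s_j$, this has probability at most $2/200$.

We now delete indices. As long as there is a bad pair $(i,j)$ of surviving indices such that $j$ is the next survivor after~$i$, we delete one such pair. At every stage the deleted pairs form a \emph{bracketing}: their arcs $[i,j]$ are nested or disjoint, and every index inside such an arc belongs to a pair. A bracketing is determined by saying which indices open a pair and which close one, so there are at most $3^n$ bracketings.

Fix a bracketing with $p$ pairs, and reveal its pairs in order of increasing arc length. Each $z_{ij}$ is then known before $s_i$ and $s_j$ are revealed. So all $p$ pairs are bad with probability at most $100^{-p}$. Therefore the probability that at least $n/4$ pairs are deleted is at most $3^n100^{-n/4}\leqslant\theta^n$.

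Suppose that fewer pairs are deleted. Then $n'>n/2$ indices survive, and no two consecutive survivors form a bad pair. Consider the points $g^as_1a_1\cdots s_iP$, for $a\in\mathbb Z$ and $i$ a survivor. List them in their natural order as $(y_q)_{q\in\mathbb Z}$, so that $gy_q=y_{q+n'}$. Up to an isometry, three consecutive points are $(zs)^{-1}P$, $P$ and $z's'P$, where $s,s'\in\Sigma$ and
$$(z^{-1}P|sP)\leqslant K,\qquad (s^{-1}P|z's'P)\leqslant K .$$
The first inequality gives $|zs|\geqslant|s|-2K\geqslant 2(K+\delta)+3\delta+1$. It also gives
$$((zs)^{-1}P|s^{-1}P)=|s|-(z^{-1}P|sP)>K+\delta .$$
Together with the second inequality and hyperbolicity, this yields $((zs)^{-1}P|z's'P)\leqslant K+\delta$. So (H1) applies with constant $K+\delta$. It shows that $\tau(g)\geqslant n'$, and that $(g^+,g^-)_{y_q}=O(1)$ for all~$q$. This proves~(a).

For (b) it remains to bound the probability that there are survivors, but none among $1,\dots,k$. In that event these indices lie in a maximal deleted arc, of some length $j\geqslant k$, which is a union of $j/2$ pairs. There are at most $j$ positions for this arc and at most $2^j$ bracketings of it. So the probability is at most $\sum_{j\geqslant k}j\,2^j\,10^{-j}=O(\theta^k)$.
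\end{proof}

\begin{lemma}\label{L:uniform}
Let $C$ be a component of general type. There is $\eps>0$ such that, uniformly over all isometries $h$ of~$X$, the number of paths $x$ of length $l$ in $C$ with $\tau(xh)\leqslant\eps l$ is $O(e^{-\eps l}\lambda_C^l)$.
\end{lemma}

\begin{proof}
Mark blocks using the loops of Lemma~\ref{L:schottky}. By Lemma~\ref{L:blocks} we need only consider classes with $n\gtrsim l$. In such a class, $xh$ is conjugate to $s_1b_1\cdots s_n(b_nhb_0)$. Now apply Lemma~\ref{L:cancel}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:any}]
An accepting path consists of paths $x_1,\dots,x_r$ in distinct components $C_1,\dots,C_r$, separated by edges that lie in no component. There are finitely many \emph{itineraries}, that is, choices of these components and edges. For a given itinerary and given lengths $l_i=\ell(x_i)$ there are $O(\prod\lambda_{C_i}^{l_i})$ words. Summing gives $\#B(l)\lesssim l^{m-1}\lambda^l$.

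Conversely, take an accepting path that meets $k\geqslant1$ maximal components, and choose one visit to each. Insert a loop at each of these visits, of length a large multiple of a common period. This produces $\gtrsim l^{k-1}\lambda^l$ distinct words of $B(l)$. With $k=m$ we get $\#B(l)\asymp l^{m-1}\lambda^l$. If we use $k=m_b$ bounded components, then $|w|$ is bounded on the words produced, and hence so is $\tau(w)$. This proves~(3).

For the upper bounds we count words of length exactly~$l$. Fix an itinerary and the lengths~$l_i$. Call $i$ \emph{good} if $C_i$ is non-maximal or of general type. Let $l'$ be the largest $l_i$ with $i$ good, or $0$ if no index is good. There are $O(\lambda^l)$ words with these data. We claim that if $T\leqslant\eps l'$, then only $O(e^{-\eps l'}\lambda^l)$ of them have $\tau\leqslant T$.

Let $i$ be a good index with $l_i=l'$. If $C_i$ is not maximal, the claim is clear. Otherwise fix all the $x_j$ with $j\neq i$. The word is then conjugate to $x_ih$ for a fixed isometry~$h$, and the claim follows from Lemma~\ref{L:uniform}.

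If $m_0=0$, then $l'\gtrsim l$ for $l$ large, and there are polynomially many choices of lengths. If $m_0\geqslant1$, then for each $l'$ there are $O((1+l')^r\,l^{m_0-1})$ choices of lengths, so $O_T(l^{m_0-1}\lambda^l)$ words have $\tau\leqslant T$. We obtain (1) and (2) by summing over the lengths of the words in $B(l)$. Words shorter than $l/2$ are exponentially negligible.
\end{proof}

\step{Third step: the Busemann quasimorphism along paths}
From now on we assume the automatic normal form hypothesis. For each $v\in\A$ fix a path $c_v$ from $E$ to~$v$, with $c_E$ empty. For a path $x$ in $\A$ from $e$ to $f$ put $\gamma(x)=c_exc_f^{-1}$. This isometry lies in~$\Gamma$, since it equals $(c_exd)(c_fd)^{-1}$ for any path $d$ from $f$ to~$E$. The map $\gamma$ is multiplicative, and $\gamma(u)=u$ for loops $u$ at~$E$.

There is $\lambda_0$ with $1<\lambda_0<\lambda$ such that $O(\lambda_0^i)$ paths of length $i$ avoid~$\A$. Every accepted word that enters $\A$ has the form $w=px$, where $p$ ends at the first state $e$ that lies in~$\A$, and $x$ is a path in $\A$ from $e$ to an accept state~$f$. There are $O(\lambda_0^i)$ such prefixes $p$ of length~$i$. Moreover,
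\begin{equation}\label{E:conj}
w\ \text{ is conjugate to }\ \gamma(x)h,\qquad\text{where } h=h(p,f)=c_f\,p\,c_e^{-1}\ \text{ and }\ |h|=O(\ell(p)).
\end{equation}
For large $l$ there are $\asymp\lambda^l$ paths of length $l$ between any two states of~$\A$, and $\#B(l)\asymp\lambda^l$.

Finally, $w_{\rm rigid}$ also labels a loop at~$E$. So for every loop $u$ at $E$, the word $w_{\rm rigid}u$ is accepted, is rigid, and labels a loop at~$E$. We call these words \emph{special}. As observed in \cite{Wiest}, they make up a proportion $\gtrsim1$ of $B(l)$ for large~$l$.

In the next lemma $\A$ is focal or oriented lineal, and $\Gamma$ fixes~$\xi$. We write $\beta(x)$ for $\beta(\gamma(x))$, and $D$ for the defect of~$\beta$.

\begin{lemma}\label{L:local}
There is $\alpha\in\mathbb R$ such that the following hold for the paths $x$ of length $l$ in~$\A$.
\begin{enumerate}
\item[(a)] The number of paths with $|\beta(x)-\alpha l|\geqslant r$ is $O(e^{-\eps r^2/l}\lambda^l)$.
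\item[(b)] If $\alpha=0$, then for every $k$ the number of paths with $\beta(x)\in[k,k+1)$ is $O(\lambda^l/\sqrt{1+l})$.
\item[(c)] If $\alpha=0$, then there is $D'$ with the following property. For $l$ large, $|k|\leqslant\sqrt l$ and any states $e,f\in\A$, there are $\gtrsim\lambda^l/\sqrt l$ paths from $e$ to $f$ with $|\beta(x)-k|\leqslant D'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a_n(v)$ be the expectation of $\beta$ on $n$ steps of the Parry chain started at~$v$. The chain is aperiodic, so two copies of it can be coupled to agree after a time of bounded expectation. Hence $a_n(v)=a_n(E)+O(1)$. It follows that $a_{n+n'}(E)=a_n(E)+a_{n'}(E)+O(1)$, and therefore $a_n(v)=\alpha n+O(1)$ for some~$\alpha$.

The conditional expectation of $\beta(x)$, given the prefix $x'$ of length~$i$, is thus $\beta(x')+\alpha(l-i)+O(1)$. So this martingale has bounded increments, and (a) is Azuma's inequality. In particular $\alpha$ is the drift.

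(b) Some loop at $E$ has $\beta\neq0$. If $\beta(u)/\ell(u)$ were the same for all loops at~$E$, the drift would therefore be non-zero. So this ratio takes two values. Passing to powers, we find loops $u_0,u_1$ at $E$ of equal length with $\beta(u_1)-\beta(u_0)\geqslant4D+1$.

Mark blocks using $\Sigma=\{u_0,u_1\}$. Each class is a cube $\{0,1\}^n$. Changing one coordinate from $0$ to $1$ increases $\beta$ by at least~$1$, and by at most some constant~$D'$. Hence the points with $\beta\in[k,k+1)$ form an antichain. By Sperner's theorem they make up a proportion $O(n^{-1/2})$ of the cube. Now apply Lemma~\ref{L:blocks}.

(c) The \emph{level} of a point of a cube is its number of coordinates equal to~$1$. Call a path \emph{central} if its cube has $n\geqslant\eps l$, its level is within $A\sqrt l$ of $n/2$, and $|\beta|\leqslant A\sqrt l$. Take $A$ large. Then at least half of the paths from $e$ to $f$ are central, by Lemma~\ref{L:blocks}, Chebyshev's inequality and~(a).

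Consider a cube in which a proportion $\kappa>0$ of the points is central. Choose a maximal chain in it uniformly at random. Its point of level $i$ is uniform in that level. So with probability at least $\kappa$ the chain contains a central point. Along the chain, $\beta$ increases in steps of size between $1$ and~$D'$. So in that event the chain contains a point with $|\beta-k|\leqslant D'$ whose level is within $(2A+2)\sqrt l$ of~$n/2$. Each of these levels contains a proportion $\gtrsim l^{-1/2}$ of the cube. Hence a proportion $\gtrsim\kappa\, l^{-1/2}$ of the cube satisfies $|\beta-k|\leqslant D'$. Summing over the cubes proves~(c).
\end{proof}

\step{Fourth step: the focal case}
Suppose that $\A$ is focal, with fixed point~$\xi$. The difficulty is that the isometry $h$ in \eqref{E:conj} need not fix~$\xi$, so $\beta$ alone does not give the translation length. For $\eta\in\partial X$ and $y\in X$ put
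$$\phi_\eta(y)=(y|\eta)-(y|\xi).$$
This function is $2$-Lipschitz and vanishes at~$P$. If $\eta\neq\xi$, it equals $\langle y,\eta\rangle-\langle P,\eta\rangle$.

\begin{lemma}\label{L:tau}
Let $g$ fix~$\xi$, with $\beta(g)\geqslant0$. Let $h$ be any isometry, and put $\eta=h^{-1}\xi$. Then
$$\tau(gh)\geqslant\beta(g)-2\phi_\eta(gP)-3|h|-O(1).$$
\end{lemma}

\begin{proof}
By (H2) we have $(ghP|h^{-1}g^{-1}P)\geqslant\frac12(|g|-|h|-\tau(gh))-O(1)$. Replacing $ghP$ by $gP$ costs at most~$|h|$. By \eqref{E:updown} we also have
$$(h^{-1}g^{-1}P|\eta)\geqslant(g^{-1}P|\xi)-|h|-O(1)\geqslant\tfrac12|g|-|h|-O(1).$$
Hyperbolicity now gives $(gP|\eta)\geqslant\frac12(|g|-\tau(gh)-3|h|)-O(1)$. It remains to subtract $(gP|\xi)=\frac12(|g|-\beta(g))+O(1)$.
\end{proof}

The next lemma says that $\phi_\eta$ has an exponential tail, even when the value of $\beta$ is prescribed. Put $Q(l)=(1+l)^{-1/2}$ if $\alpha=0$, and $Q(l)=1$ otherwise.

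\begin{lemma}\label{L:escape}
Suppose that some loop $t$ at $E$ has $\beta(t)>0$. Then, uniformly in $\eta\in\partial X$, $k\in\mathbb Z$ and $r\in\mathbb R$, the number of paths $x$ of length $l$ in $\A$ with
$$\beta(x)\in[k,k+1)\qquad\text{and}\qquad\phi_\eta(\gamma(x)P)\geqslant r$$
is $O(e^{-\eps r}Q(l)\lambda^l)$.
\end{lemma}

\begin{proof}
For $r\leqslant0$ there is nothing to prove beyond Lemma~\ref{L:local}(b). So we may assume that $r>0$ and $\eta\neq\xi$. Write $\phi=\phi_\eta$.

We have $t^-=\xi$. Since $\A$ is focal, some loop $u$ at $E$ has $ut^+\neq t^+$. For each state $v\in\A$ choose a path $d_v$ from $v$ to~$E$. Consider the two loops $d_vt^Mc_v$ and $d_vut^Mc_v$ at~$v$, and let $s_1,s_2$ be their images under~$\gamma$. As $M\to\infty$, the points $s_1P$ and $s_2P$ converge to two distinct points of $\partial X\smallsetminus\{\xi\}$. Hence
\begin{equation}\label{E:twoloops}
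\langle P,s_iP\rangle=O(1),\qquad\langle s_1P,s_2P\rangle=O(1),\qquad\beta(s_i)\to\infty,
\end{equation}
with constants independent of~$M$.

Let $j>0$, and let $x$ be a path with $\phi(\gamma(x)P)\geqslant j$. Write $x=x_1x_2$, where $x_1$ is the shortest prefix with $\phi(\gamma(x_1)P)\geqslant j$.

\smallskip
{\bf Claim.} If $M$ is a large enough constant, then one of the two loops at the end of $x_1$ can be inserted between $x_1$ and $x_2$ so that the resulting path $x'$ has $\phi(\gamma(x')P)=j+O(1)$.
\smallskip

Put $g_i=\gamma(x_i)$, $\eta'=g_1^{-1}\eta$ and $\mu=\langle P,\eta'\rangle\leqslant0$. By minimality of $x_1$ we have $\phi(g_1P)=j+O(1)$. So \eqref{E:ultra} gives
\begin{equation}\label{E:frame}
\phi(g_1y)=j+\langle y,\eta'\rangle-\mu+O(1)\qquad\text{for all }y\in X .
\end{equation}
Taking $y=g_2P$ shows that $\langle g_2P,\eta'\rangle\geqslant\mu-O(1)$. By \eqref{E:ultra} it follows that $\langle P,g_2P\rangle\geqslant\mu-O(1)$.

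Choose $s\in\{s_1,s_2\}$ so that $\nu=\langle sP,\eta'\rangle$ is as small as possible. By \eqref{E:ultra} and \eqref{E:twoloops},
$$\nu\leqslant O(1),\qquad \mu\geqslant\min\{0,\nu\}-O(1),\qquad \nu\geqslant\min\{0,\mu\}-O(1).$$
Hence $\nu=\mu+O(1)$. On the other hand,
$$\langle sP,sg_2P\rangle=\langle P,g_2P\rangle+\beta(s)+O(1)\geqslant\nu+\beta(s)-O(1).$$
None of these constants depends on~$M$. So we can fix $M$ such that $\langle sP,sg_2P\rangle-\nu$ exceeds the constant in the first formula of \eqref{E:ultra}. Applying that formula twice to the points $sP$, $sg_2P$ and $\eta'$ gives $\langle sg_2P,\eta'\rangle=\nu+O(1)$. The claim now follows from \eqref{E:frame}.

The map $x\mapsto x'$ is at most two-to-one, because $x_1$ is also the shortest prefix of $x'$ on which $\phi\geqslant j$. It changes $\ell$ and $\beta$ by bounded amounts. Give each path $x$ in~$\A$, of any length, the weight
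$$\lambda^{-\ell(x)}\exp\big(-|\ell(x)-l|-|\beta(x)-k|\big).$$
Then $x$ and $x'$ have comparable weights. The total weight of all paths is $O(Q(l))$; when $\alpha=0$ this uses Lemma~\ref{L:local}(b).

Let $W(j)$ be the total weight of the paths with $\phi(\gamma(x)P)\geqslant j$. By the claim there are constants $A$ and $K$ such that, for all $j>0$,
$$W(j+K)\leqslant W(j)\leqslant A\big(W(j-K)-W(j+K)\big).$$
Thus $W(j+K)\leqslant\frac{A}{A+1}W(j-K)$, and so $W(r)\lesssim e^{-\eps r}Q(l)$. Each of the paths to be counted has weight at least $\lambda^{-l}/e$, and the lemma follows.
\end{proof}

Lemma~\ref{L:escape} also applies to the graph obtained from $\A$ by reversing the edges and inverting the labels. This operation changes the sign of~$\beta$, and $\tau(gh)=\tau(g^{-1}h^{-1})$. We use it below to treat negative values of~$\beta$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
(1) If $\A$ is of general type, this is Theorem~\ref{T:any}(1). Suppose that $\A$ is focal with $\alpha\neq0$. By reversal we may assume $\alpha>0$, and then some loop at $E$ has $\beta>0$.

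Discarding an exponentially small proportion of $B(l)$, we consider only words $px$ for which $n=\ell(x)\geqslant l/2$, $|h|\leqslant\alpha n/24$ and $\beta(x)\geqslant\alpha n/2$. This is allowed by \eqref{E:conj} and Lemma~\ref{L:local}(a). If such a word has $\tau\leqslant\alpha n/4$, then Lemma~\ref{L:tau} gives $\phi_\eta(\gamma(x)P)\geqslant\alpha n/16-O(1)$. Here $\eta$ depends only on $(p,f)$. By Lemma~\ref{L:escape}, summed over the $O(n)$ possible values of~$k$, this happens for an exponentially small proportion of the paths~$x$.

(2) By Lemma~\ref{L:local}(c), $\beta$ takes both signs on the loops at~$E$. Fix $(p,f)$, and consider the paths $x$ of length $n$ with $\tau(\gamma(x)h)\leqslant T$. If $\beta(x)\in[k,k+1)$ with $k\geqslant0$, then Lemma~\ref{L:tau} gives
$$\phi_\eta(\gamma(x)P)\geqslant\tfrac12(k-T-3|h|)-O(1).$$
Use Lemma~\ref{L:local}(b) for $k\leqslant T+3|h|$, Lemma~\ref{L:escape} for larger~$k$, and reversal for negative~$\beta$. We find $O((1+T+|h|)Q(n)\lambda^n)$ such paths. So the number of accepted words of length $l$ with $\tau\leqslant T$ is
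$$\lesssim\ \lambda_0^l+\sum_{i\leqslant l}\lambda_0^i\,(1+T+i)\,Q(l-i)\,\lambda^{l-i}\ \lesssim\ (1+T)\,Q(l)\,\lambda^l .$$
Summing over the lengths gives the upper bound.

For the lower bound, a special word $w_{\rm rigid}u$ lies in~$\Gamma$, so its translation length is $|\beta(u)|+O(1)$. Apply Lemma~\ref{L:local}(c), with $e=f=E$, to $\asymp T$ disjoint intervals of length $2D'$ inside $[-T/2,T/2]$.

(3) Let $\A$ be oriented lineal, and let $g\in\Gamma$. The Busemann quasimorphism of $\xi_+$ is $-\beta$, so \eqref{E:updown} gives $(gP|\xi_\pm)=\frac12(|g|\pm\beta(g))+O(1)$. One of these two products is bounded, because $\xi_+\neq\xi_-$. Hence $|g|=|\beta(g)|+O(1)$.

Now fix an isometry $h$ and suppose that $\beta(g)\geqslant0$. Then the three quantities
$$|gh|,\qquad(ghP|\xi_+),\qquad((gh)^{-1}P|h^{-1}\xi_-)$$
all equal $\beta(g)+O_h(1)$. By (H2), once $\beta(g)$ is large in terms of~$h$,
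\begin{equation}\label{E:line}
\tau(gh)\geqslant\beta(g)-O_h(1)\ \text{ if }h\xi_+\neq\xi_-,\qquad\quad\tau(gh)=O(1)\ \text{ if }h\xi_+=\xi_- .
\end{equation}
The same holds for $\beta(g)\leqslant0$, with $|\beta(g)|$ in place of $\beta(g)$ and with $\xi_+$ and $\xi_-$ exchanged.

For a word $w=px$ ending at $f$ we have $w\,\xi_\pm(f)=c_f^{-1}h(p,f)\,\xi_\pm$. So $w\,\xi_+(f)=\xi_-(f)$ if and only if $h(p,f)\xi_+=\xi_-$, and likewise with the signs exchanged.

Suppose that there is no fold, and fix $(p,f)$. By Lemma~\ref{L:local}, a proportion tending to $1$ of the paths $x$ of length $n$ satisfy $\beta(x)\geqslant\alpha n/2$ if $\alpha>0$, and $|\beta(x)|\geqslant n^{1/4}$ if $\alpha=0$. By \eqref{E:line} the same lower bounds hold for $\tau(px)$, up to $O_h(1)$. The words with $\ell(p)>i$ make up a proportion $O((\lambda_0/\lambda)^i)$ of $B(l)$. Letting first $l$ and then $i$ tend to infinity proves~(3).

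(4) If no loop in $\A$ is loxodromic, then no special word is loxodromic.

If $\A$ is reversing, let $r$ be a loop at $E$ that exchanges the two boundary points. For each special word~$w$, one of $w$ and $wr$ exchanges them, and is therefore not loxodromic. This gives $\gtrsim\lambda^l$ non-loxodromic words in $B(l)$.

Finally, suppose that $\A$ is oriented lineal and has a fold, with data $(p,f)$. Exchanging the names if necessary when $\alpha=0$, we have $h(p,f)\xi_+=\xi_-$. There are $\gtrsim\lambda^n$ paths $x$ of length $n$ from the end of $p$ to $f$ with $\beta(x)\geqslant\sqrt n/2$. This follows from Lemma~\ref{L:local}(a) if $\alpha>0$. If $\alpha=0$ it follows from Lemma~\ref{L:local}(c), applied to disjoint intervals in $[\sqrt n/2,\sqrt n]$. For large~$n$, the words $px$ have $\tau=O(1)$ by \eqref{E:line}.

It remains to prove the statement about rigid elements. In cases (1) and~(2), special words make up a positive proportion of $B(l)$, and almost all words are loxodromic. If $\A$ is lineal, let $t$ be a loop at $E$ with $\tau(t)>D$. Given a special word, append $r$ if necessary to obtain a special word $w$ that fixes both boundary points. Then $\beta(w)$ and $\beta(wt)$ cannot both vanish, so $w$ or $wt$ is special and loxodromic. This operation is boundedly many-to-one and increases length by a bounded amount. So there are $\gtrsim\lambda^l$ rigid loxodromic words in $B(l)$.
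\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:wiest}]
If $u$ and $u'$ are loops at~$E$, then $uu'$ is a subword of a normal form. So the geodesic words hypothesis gives $(u^{-1}P|u'P)\leqslant R$.

If $\A$ were reversing, the loops $u=t^n$ and $u'=rt^n$ would violate this for large~$n$, with $t$ and $r$ as above. If $\A$ were focal or oriented lineal with $\alpha=0$, Lemma~\ref{L:local}(c) would give loops with $\beta(u_+)>0>\beta(u_-)$. Then $u_+^{-n}P$ and $u_-^nP$ would both tend to~$\xi$, which is again impossible. The corollary now follows from Theorem~\ref{T:main}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:axis}]
We may assume that $r$ is large. Let $\kappa>0$ be a small constant, and mark blocks using the loops of Lemma~\ref{L:schottky}. By Lemma~\ref{L:blocks}, all but a proportion $O(e^{-\eps r})$ of $B(l)$ consists of words $px$ such that $\ell(p)\leqslant\kappa r$ and the first $\kappa r$ edges of $x$ contain $k$ marked blocks, where $k\asymp r$.

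Apply Lemma~\ref{L:cancel}(b) in each class, to the conjugate of $w=px$ that starts at the first marked block. Outside a proportion $O(\theta^k)$ of the class, $w$ is loxodromic and $(w^+,w^-)_{w'P}=O(1)$ for a prefix $w'$ of length at most $2\kappa r$. If $\kappa$ is small enough, this gives $(w^+,w^-)_P\leqslant r$.
\end{proof}

\section{Examples}\label{S:ex}

\subsection{A group in which half of the elements are elliptic}

\begin{proposition}
The group $D_\infty\times F_2$, acting on $\mathbb R$ through its first factor, has a normal form that satisfies all three of Wiest's hypotheses and for which $\pi_l(0)\to\frac12$.
\end{proposition}

\begin{proof}
Let $t(y)=y+1$, $s(y)=-y$ and $P=0$. Let $a,b$ be a basis of $F_2$, and define $\chi\colon F_2\to\mathbb Z/2$ by $\chi(a)=0$ and $\chi(b)=1$. The alphabet consists of $t$, $t^{-1}$, $s$ and the letters
$$\hat x=(s,x),\qquad x_\sigma=(t^\sigma s^{\chi(x)},x),\qquad\text{for }x\in\{a^{\pm1},b^{\pm1}\},\ \sigma=\pm1 .$$
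For a reduced word $v=x_1\cdots x_k$ put
$$\mathrm{slow}(v)=\hat x_1s\cdots\hat x_ks,\qquad\mathrm{fast}_\sigma(v)=(x_1)_{\sigma_1}\cdots(x_k)_{\sigma_k},$$
where $\sigma_1=\sigma$ and $\sigma_{i+1}=(-1)^{\chi(x_i)}\sigma_i$. These words represent $(1,v)$ and $(t^{\sigma k}s^{\chi(v)},v)$ respectively. The normal forms are the following words, where $j\in\{0,1\}$:
\begin{itemize}
\item $t^{\pm q}\,s^j\,\mathrm{fast}_\sigma(v)$, with $q\geqslant1$ and $\sigma=\pm(-1)^j$;
\item $\mathrm{slow}(v')\,s^j\,\mathrm{fast}_\sigma(v)$, with $v'v$ reduced and $\sigma$ arbitrary.
\end{itemize}
Each element $(t^ns^i,g)$ has exactly one normal form. It is of the first kind if $|n|$ exceeds the length of~$g$. Otherwise it is of the second kind, with $v$ of length~$|n|$. In both cases $j\equiv i+\chi(v)$ modulo~$2$.

This language is regular. The fast part is read in eight states, which record the last letter of $v$ and the next sign. They form the accessible sub-automaton. It is strongly connected, has a loop of length one, and has growth rate~$3$. The rest of the automaton has growth rate~$\sqrt3$. The letter $a_{+1}$ serves as $w_{\rm rigid}$, and it is loxodromic. The prefixes of a normal form move $0$ monotonically along~$\mathbb R$, so the geodesic words hypothesis holds with $R=0$.

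An element with non-empty fast part is loxodromic if $j+\chi(v)$ is even, and is a reflection otherwise. The eight-state graph is aperiodic and symmetric under the change of sign. So for each choice of the part preceding $\mathrm{fast}_\sigma(v)$, the parity of $\chi(v)$ equidistributes as $v$ gets longer. Hence $\pi_l(0)\to\frac12$.
\end{proof}

In this example the one-letter word $b_{+1}$ is a fold.

\subsection{Slow convergence}

Let the free monoid on $a,b$, with its obvious normal form, act on the upper half-plane by $a(z)=2z$ and $b(z)=z/2+1$. The automaton is focal with $\alpha=0$. A word fails to be loxodromic exactly when it contains equally many letters $a$ and~$b$. So $\pi_l(0)\asymp l^{-1/2}$, and the bound on $\pi_l(0)$ in Theorem~\ref{T:main}(2) is sharp.

In case~(3) no rate is possible.

\begin{proposition}
Let $\psi(l)>0$ tend to zero. There is an example in case {\rm(3)} of Theorem~\ref{T:main}, with $\alpha\neq0$, for which $\pi_l(0)/\psi(l)$ is unbounded.
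\end{proposition}

\begin{proof}
Let the free monoid on $a,b,r$ act on $\mathbb H^2$. Both $a$ and $b$ act as the matrix $\mathrm{diag}(e,e^{-1})$, and $r$ acts as the rotation matrix of angle~$\vartheta$. Write an element as $g_1g_2$, where $g_2$ is its longest suffix not containing~$r$. Its normal form is obtained by inserting a dummy letter, which represents the identity, before each letter of~$g_1$. The accessible sub-automaton is one state with loops $a$ and~$b$. It dominates because $2>\sqrt3$, and we can take $w_{\rm rigid}=a$. It is oriented lineal, with $\xi_+=\infty$, $\xi_-=0$ and $\alpha>0$.

A fold is a word whose matrix has vanishing upper left entry. For each word this entry is an analytic function of $\vartheta$ that is non-zero at $\vartheta=0$. So folds exist for only countably many~$\vartheta$.

If $g_2$ has length~$n$, then $r^kg_2$ has trace $(e^n+e^{-n})\cos k\vartheta$. So it is elliptic when $|\cos k\vartheta|<e^{-n}$, and in that case $\pi_{n+2k}(0)\gtrsim4^{-k}$. Choose $n_k$ with $\psi(n_k+2k)\leqslant8^{-k}$. The set of $\vartheta$ such that $|\cos k\vartheta|<e^{-n_k}$ for infinitely many $k$ is a dense $G_\delta$. It therefore contains a value without folds.
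\end{proof}

\subsection{Mapping class groups, $\mathrm{Out}(F_n)$ and acylindrical actions}

The action of a mapping class group on its curve graph is acylindrical \cite{Bowditch}, and its loxodromic elements are the pseudo-Anosov classes. For $n\geqslant3$, the loxodromic elements of $\mathrm{Out}(F_n)$ on the free factor graph are the fully irreducible ones, and they are WPD \cite{BFe}. The next proposition thus addresses the first two problems of \cite{Wiest}.

\begin{proposition}
Let $G$ be a group acting acylindrically on~$X$, or $\mathrm{Out}(F_n)$ acting on the free factor graph. Let $\mathcal L$ be a regular language of exponential growth over a finite subset of~$G$, in which distinct words represent distinct elements.
\begin{enumerate}
\item Every maximal component is bounded or of general type. Hence $\pi_l(\eps l)\lesssim e^{-\eps l}$ if $m_b=0$. Otherwise $\pi_l(T)\asymp_T l^{\,m_b-m}$ for every large~$T$.
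\item Under the automatic normal form hypothesis, loxodromic elements are generic if and only if there are interesting loxodromic actions. They are then exponentially generic, with linear translation length.
\item Suppose in addition that $\mathcal L$ represents all of~$G$, that $G$ contains a loxodromic element, and that right multiplication by a generator changes the length of normal forms by a bounded amount. Then there are interesting loxodromic actions.
\end{enumerate}
\end{proposition}

The length condition in (3) holds for every automatic structure with uniqueness \cite[Lemma~2.3.9]{ECHLPT}. For such structures, nothing beyond the automatic normal form hypothesis has to be checked.

\begin{proof}
We use the following property: a finitely generated subgroup of $G$ with unbounded orbits in $X$ and a finite orbit in $\partial X$ is virtually cyclic. For acylindrical actions this follows from Osin's trichotomy \cite[Theorem~1.1]{Osin}. In $\mathrm{Out}(F_n)$, a finitely generated subgroup either virtually fixes the conjugacy class of a proper free factor, and then has bounded orbits, or contains a fully irreducible element \cite{HM}. In the second case a finite orbit consists of fixed points of that element. The stabilizer of a fixed point of a WPD element is virtually cyclic; see \cite[Proposition~6]{BFu} and \cite[Section~6.1]{DGO}.

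(1) Let $C$ be an unbounded maximal component, and let $\Gamma\leqslant G$ be generated by the loops at one of its states. As in the third step, $\Gamma$ is generated by finitely many elements, one for each edge of~$C$. Distinct loops represent distinct elements, so $\Gamma$ has exponential growth. Hence it has no finite orbit in~$\partial X$.

It remains to find a loxodromic loop. Suppose there is none. By (H2), every loop $g$ has $(gP|g^{-1}P)\geqslant\frac12|g|-O(1)$. We claim that any two loops satisfy
$$(gP|g'P)\geqslant\tfrac12\min\{|g|,|g'|\}-O(1).$$
Otherwise $(g^{-1}P|g'P)$ and $(g'^{-1}P|gP)$ are both at most $(gP|g'P)+\delta$. Then (H1), applied to $P,gP,gg'P,gg'gP,\dots$, shows that $gg'$ is loxodromic. By the claim, $gP$ converges to a single point $\xi\in\partial X$ as $|g|\to\infty$. Every loop fixes~$\xi$, which is a contradiction. So $m_0=m_b$, and Theorem~\ref{T:any} applies.

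(2) This follows from (1) and from cases (1) and (4) of Theorem~\ref{T:main}.

(3) Suppose not. Then $\A$ is bounded, say $|x|\leqslant R$ for all paths $x$ in~$\A$. Let $t\in G$ be loxodromic. It is WPD, so for some $M$ only finitely many elements of $G$ move both $P$ and $t^MP$ by at most~$2R$.

Right multiplication by $t^M$ maps $B(l)$ injectively into $B(l+K)$, for some constant~$K$. So if $k$ is large enough, then for all large $l$ at least half of the elements $g\in B(l)$ are such that the normal forms of $g$ and of $gt^M$ both enter $\A$ within $k$ letters. Hence there are prefixes $p,p'$ and infinitely many $g$ with
$$d(gP,pP)\leqslant R\qquad\text{and}\qquad d(gt^MP,p'P)\leqslant R .$$
If $g_0$ is one of them, all the elements $g_0^{-1}g$ move $P$ and $t^MP$ by at most~$2R$. This is a contradiction.
\end{proof}

\end{document}
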